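\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Integrability of the Bergman kernel from H\"ormander's estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\mathbb C^n$ be a pseudoconvex domain with hyperconvexity index $\alpha(\Omega)>0$. B.-Y. Chen proved that $K_\Omega(\cdot,w)\in L^p(\Omega)$ for $2\le p<2+\frac{2\alpha(\Omega)}{2n-\alpha(\Omega)}$. For bounded $\Omega$ he also estimated the $L^p$ norm of the normalized kernel as $w$ approaches the boundary. We give a short proof of both statements. It applies H\"ormander's estimate once, with a weight of the form $\rho-r\log(-\rho)$, and uses neither the pluricomplex Green function nor a localization theorem for the Bergman kernel.
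\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subsetneq\mathbb C^n$ be a domain with boundary distance $\delta$. Its {\it hyperconvexity index} $\alpha(\Omega)$, introduced by Chen \cite{Chen17}, is the supremum of the numbers $\alpha>0$ for which $\Omega$ has a negative continuous plurisubharmonic (psh) exhaustion function $\rho$ with $-\rho\le C\delta^\alpha$. If there is no such number, we put $\alpha(\Omega)=0$. Hopf's lemma gives $\alpha(\Omega)\le1$. The index is positive for bounded pseudoconvex domains with $C^2$ boundary \cite{DF} or Lipschitz boundary \cite{Harrington}, and for many domains with fractal boundary (see \cite{Chen17}).

Suppose that $\Omega$ is bounded and $\alpha(\Omega)>0$, so that $\Omega$ is hyperconvex and in particular pseudoconvex. Fix a closed ball $\overline B\subset\Omega$, and define its {\it relative extremal function} $\varrho$ and the function $\mu$ by
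$$
\varrho:=\sup\{u:\ u\text{ is psh and negative on }\Omega,\ u\le-1\text{ on }\overline B\},\qquad
\mu:=\frac{|\varrho|}{1+|\log|\varrho||}.
$$
It is classical that $\varrho$ is continuous and psh, with $-1\le\varrho<0$ (cf. \cite{Klimek}, \S\,4.5). A large multiple of any negative psh function competes in the supremum. Hence for every $0<\alpha<\alpha(\Omega)$ there is a constant $A$ with
\begin{equation}\label{eq:decay}
-\varrho\le A\delta^\alpha .
\end{equation}

Let $K_\Omega(z,w)$ be the Bergman kernel, and write $K_\Omega(w)=K_\Omega(w,w)$. The {\it integrability index} $\beta(\Omega)$ is the supremum of the $p\ge2$ such that $K_\Omega(\cdot,w)\in L^p(\Omega)$ for every $w\in\Omega$. The purpose of this note is to give a simpler proof of the main theorem of \cite{Chen17}.

\begin{theorem}[Chen \cite{Chen17}, Theorem 1.1]\label{th:main}
Let $\Omega\subsetneq\mathbb C^n$ be a pseudoconvex domain.
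\begin{enumerate}
\item One has $\beta(\Omega)\ge2+\frac{2\alpha(\Omega)}{2n-\alpha(\Omega)}$.
\item Suppose that $\Omega$ is bounded, $0<\alpha<\alpha(\Omega)$ and $2\le p<2+\frac{2\alpha(\Omega)}{2n-\alpha(\Omega)}$. Then, with $C$ independent of $w$,
\begin{equation}\label{eq:main}
\int_\Omega\left|\frac{K_\Omega(\cdot,w)}{\sqrt{K_\Omega(w)}}\right|^p\le C\mu(w)^{-\frac{(p-2)n}{\alpha}},\qquad w\in\Omega.
\end{equation}
\end{enumerate}
\end{theorem}

We have left out $\Omega=\mathbb C^n$, whose kernel vanishes identically.

The proof in \cite{Chen17} first bounds the $L^2$ mass of $K_\Omega(\cdot,w)$ near $\partial\Omega$ by the Bergman kernel of a sublevel set of $\varrho$. This is done by iterating a weighted $\bar\partial$-estimate, or, as a referee of that paper observed, by a theorem of Berndtsson--Charpentier \cite{BC}. One then has to get back from the kernel of the sublevel set to $K_\Omega(w)$. For this, a translation argument of Walsh \cite{Walsh} is used to estimate the pluricomplex Green function $g_\Omega$. The kernel is then localized to $\{g_\Omega(\cdot,w)<-1\}$ by a theorem of Herbort \cite{Herbort} and Chen \cite{Chen99}, which rests on a second $\bar\partial$-problem with a singular weight. A dyadic summation gives (\ref{eq:main}). The recent paper of Chen--Xiong \cite{ChenXiong} obtains its $L^2$ estimate by the same route.

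We reach $K_\Omega(w)$ directly. Given a negative psh function $\rho$ and $0<r<1$, we apply H\"ormander's estimate to $e^\varphi K_\Omega(\cdot,w)$, where
$$
\varphi=\rho-r\log(-\rho).
$$
The logarithmic term produces the weight $|\rho|^{-r}$ near the boundary. The linear term makes the contribution of the point $w$ exponentially small, at the cost of a fixed multiple of $\int_\Omega|K_\Omega(\cdot,w)|^2=K_\Omega(w)$. After rescaling $\rho$, the trivial bound $K_\Omega(w)\ge1/|\Omega|$ absorbs that contribution; here $|\cdot|$ denotes volume. The Green function, the localization theorem and the iteration are therefore not needed. Since the result is a weighted integral, no dyadic summation is needed either.

Multiplication by $e^\varphi$ is the device of Berndtsson--Charpentier \cite{BC}. Inequality (\ref{eq:twist}) below is essentially the form given to it by Thuc (\cite{Thuc19}, Theorem 1.4 and its proof). These authors require $|\bar\partial\varphi|^2_{i\partial\bar\partial\varphi}<1$, whereas our weight violates this condition wherever $|\rho|$ is large. The weight is modelled on the pair $2ng_\Omega$, $-\log(-g_\Omega)$ familiar from localization arguments (cf. \cite{Chen99}, \cite{Herbort}), with a large multiple of $\varrho$ in the role of $g_\Omega$. From Chen's proof we keep the translation argument, which is proved in full in Lemma \ref{lm:ball}.

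The proof of Theorem \ref{th:main} occupies \S\,2 and \S\,3. The appendix, which is not used in the proof, gives the sharp rate of $L^2$ boundary decay.

\section{Weighted $L^2$ estimates of the Bergman kernel}

\begin{proposition}\label{prop:key}
Let $\rho$ be a negative psh function on a pseudoconvex domain $\Omega\subset\mathbb C^n$. Let $U\subset\subset\Omega$ be a ball with centre $w$, and suppose that $\rho<-m$ on $\overline U$, where $m\ge1$. Then for $0<r<1$,
\begin{equation}\label{eq:key}
\int_\Omega|K_\Omega(\cdot,w)|^2|\rho|^{-r}\le C_r\left(K_\Omega(w)+\frac{e^{-m}}{|U|}\right),
\end{equation}
where $C_r$ depends only on $r$.
\end{proposition}

We use H\"ormander's estimate in its standard form.

\begin{theorem}[cf. \cite{Hormander}; \cite{Demailly}, Th\'eor\`eme 4.1]\label{th:Hormander}
Let $\varphi$ be a smooth strictly psh function on a bounded pseudoconvex domain $\Omega$, and let $v$ be a smooth $\bar\partial$-closed $(0,1)$-form. If the right-hand side below is finite, then $\bar\partial u=v$ is solvable in $L^2(\Omega,e^{-\varphi})$, and the solution of least norm satisfies
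$$
\int_\Omega|u|^2e^{-\varphi}\le\int_\Omega|v|^2_{i\partial\bar\partial\varphi}\,e^{-\varphi}.
$$
\end{theorem}

At each point, $|v|^2_{i\partial\bar\partial\varphi}$ is the least number $H$ with $i\bar v\wedge v\le H\,i\partial\bar\partial\varphi$.

\begin{proof}[Proof of Proposition \ref{prop:key}]
We begin with the case where $\Omega$ is bounded and $\rho$ is smooth, negative and strictly psh in a neighbourhood of $\overline\Omega$. Put
$$
K:=K_\Omega(\cdot,w),\qquad s:=-\rho,\qquad\varphi:=-s-r\log s .
$$
Then $\partial\varphi=(1+r/s)\,\partial\rho$ and
$$
i\partial\bar\partial\varphi=(1+r/s)\,i\partial\bar\partial\rho+rs^{-2}\,i\partial\rho\wedge\bar\partial\rho .
$$
Thus $\varphi$ is strictly psh and
$$
|\bar\partial\varphi|^2_{i\partial\bar\partial\varphi}\le H:=(s+r)^2/r=r+2s+s^2/r .
$$

As $\varphi$ is bounded, $L^2(\Omega,e^{-\varphi})$ and $L^2(\Omega)$ have the same elements. Write $e^\varphi K=f+u$, where $f$ is the orthogonal projection of $e^\varphi K$ to the holomorphic functions in $L^2(\Omega,e^{-\varphi})$. Then $u$ is the solution of least norm of $\bar\partial u=e^\varphi K\,\bar\partial\varphi$. With $N:=\int_\Omega|f|^2e^{-\varphi}$, orthogonality and Theorem \ref{th:Hormander} give
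$$
\int_\Omega|K|^2e^\varphi=N+\int_\Omega|u|^2e^{-\varphi}\le N+\int_\Omega|K|^2He^\varphi ,
$$
that is,
\begin{equation}\label{eq:twist}
\int_\Omega|K|^2(1-H)e^\varphi\le N.
\end{equation}

By orthogonality and the reproducing property,
$$
N=\int_\Omega f\,\overline{e^\varphi K}\,e^{-\varphi}=\int_\Omega f\,\overline K=f(w).
$$
On $U$ we have $e^\varphi=s^{-r}e^{-s}\le e^{-m}$. The mean value inequality yields
$$
N^2=|f(w)|^2\le\frac1{|U|}\int_U|f|^2\le\frac{e^{-m}}{|U|}\,N,
$$
so $N\le e^{-m}/|U|$.

For the left-hand side of (\ref{eq:twist}), note that
$$
(1-r)s^{-r}-(1-H)e^\varphi=(1-r)\frac{1-e^{-s}}{s^r}+\Bigl(2+\frac sr\Bigr)s^{1-r}e^{-s}.
$$
This function of $s$ tends to $0$ at both ends of $(0,\infty)$, so it is bounded by a constant $C_r'$. Since $\int_\Omega|K|^2=K_\Omega(w)$, we arrive at
$$
(1-r)\int_\Omega|K|^2s^{-r}\le C_r'K_\Omega(w)+e^{-m}/|U|,
$$
which is (\ref{eq:key}).

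The general case follows by the usual approximation. Take pseudoconvex domains $\Omega_j\subset\subset\Omega$ which contain $\overline U$ and increase to $\Omega$. If $\theta_\varepsilon$ is the standard mollifier, the smooth strictly psh functions $\rho_\varepsilon:=\rho*\theta_\varepsilon+\varepsilon|z|^2$ decrease to $\rho$ as $\varepsilon\downarrow0$. By compactness there are $\varepsilon_j\to0$ such that $\rho_{\varepsilon_j}<0$ near $\overline\Omega_j$ and $\rho_{\varepsilon_j}<-m$ on $\overline U$. Hence (\ref{eq:key}) holds for $(\Omega_j,\rho_{\varepsilon_j})$. The functions $K_j:=K_{\Omega_j}(\cdot,w)$, extended by zero, satisfy
$$
\|K_j-K_l\|^2_{L^2(\Omega)}=K_{\Omega_j}(w)-K_{\Omega_l}(w),\qquad j<l.
$$
So they converge in $L^2(\Omega)$ and locally uniformly. The limit is holomorphic and has the reproducing property at $w$, hence equals $K_\Omega(\cdot,w)$. Fatou's lemma now gives (\ref{eq:key}) for $(\Omega,\rho)$.
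\end{proof}

For the relative extremal function, the dependence on $w$ can be made explicit.

\begin{proposition}\label{prop:uniform}
Let $\Omega$ be a bounded domain with $\alpha(\Omega)>0$, and let $0<r<1$. Then, with $C$ independent of $w$,
\begin{equation}\label{eq:uniform}
\int_\Omega|K_\Omega(\cdot,w)|^2|\varrho|^{-r}\le C\,K_\Omega(w)\,\mu(w)^{-r},\qquad w\in\Omega .
\end{equation}
\end{proposition}

All that is needed is a suitable ball $U$. It is supplied by the translation argument of Walsh \cite{Walsh} (compare \cite{Chen17}, Lemma 2.4).

\begin{lemma}\label{lm:ball}
Let $\Omega$ be bounded and $0<\alpha<\alpha(\Omega)$. There is $c>0$ such that, for every $w\in\Omega$, the ball $U_w$ with centre $w$ and radius $c|\varrho(w)|^{1/\alpha}$ is relatively compact in $\Omega$, and $\varrho<c\varrho(w)$ on $\overline U_w$.
\end{lemma}

\begin{proof}
Let $A$ be as in (\ref{eq:decay}). Fix $b,d>0$ such that $\delta>d$ on $\overline B$ and $\varrho\le-b$ on the closed $d$-neighbourhood of $\overline B$. For $0<t\le d$ and $|h|\le t$, the function
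$$
v(z):=b^{-1}\varrho(z+h)-A(2t)^\alpha
$$
is negative and psh on $\{\delta>t\}$, and $v\le-1$ on $\overline B$. By (\ref{eq:decay}), $v\le\varrho$ on $\{t<\delta<2t\}$. So $\max\{\varrho,v\}$ on $\{\delta>t\}$ and $\varrho$ on $\{\delta<2t\}$ together define a competitor in the definition of $\varrho$. Hence $v\le\varrho$ on $\{\delta>t\}$.

Choose $0<c<\min\{d,b/2\}$ with $A(2c)^\alpha\le1/2$, and take $t=c|\varrho(w)|^{1/\alpha}$. Then $A(2t)^\alpha\le|\varrho(w)|/2$, so $\delta(w)\ge2t$ by (\ref{eq:decay}). The inequality $v(w)\le\varrho(w)$ gives $\varrho(w+h)\le b\varrho(w)/2<c\varrho(w)$ for all $|h|\le t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:uniform}]
Fix $0<\alpha<\alpha(\Omega)$, take $c$ and $U_w$ from the lemma, and put
$$
m:=1+\log\frac{|\Omega|}{|U_w|},\qquad\lambda:=\frac{m}{c|\varrho(w)|}.
$$
Then $\lambda\varrho<-m$ on $\overline U_w$, and $e^{-m}/|U_w|\le1/|\Omega|\le K_\Omega(w)$. Proposition \ref{prop:key} with $\rho=\lambda\varrho$ gives
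$$
\int_\Omega|K_\Omega(\cdot,w)|^2|\varrho|^{-r}\le2C_r\lambda^rK_\Omega(w).
$$
Since $|U_w|$ is a constant multiple of $|\varrho(w)|^{2n/\alpha}$, we have $m\le C(1+|\log|\varrho(w)||)$, and so $\lambda\le C/\mu(w)$.
\end{proof}

\section{$L^p$ estimates of the Bergman kernel}

We pass from weighted $L^2$ norms to $L^p$ norms by a standard use of the mean value inequality (compare \cite{Thuc18}).

\begin{lemma}\label{lm:embed}
Let $p>2$ and $a:=2n(p-2)/p$. Every holomorphic function $f$ on a domain $\Omega\subsetneq\mathbb C^n$ satisfies
$$
\int_\Omega|f|^p\le C_{n,p}\left(\int_\Omega|f|^2\delta^{-a}\right)^{p/2}.
$$
\end{lemma}

\begin{proof}
We may assume that $M:=\int_\Omega|f|^2\delta^{-a}$ is finite. On the ball with centre $z$ and radius $\delta(z)$ we have $\delta\le2\delta(z)$, so
$$
|f(z)|^2\le CM\delta(z)^{a-2n}=CM\delta(z)^{-4n/p}.
$$
Hence $|f|^{p-2}\le CM^{(p-2)/2}\delta^{-a}$. Multiply by $|f|^2$ and integrate.
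\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The cases $\alpha(\Omega)=0$ and $p=2$ follow from $\int_\Omega|K_\Omega(\cdot,w)|^2=K_\Omega(w)$. So let
$$
2<p<2+\frac{2\alpha(\Omega)}{2n-\alpha(\Omega)}=\frac{4n}{2n-\alpha(\Omega)}.
$$
For $a=2n(p-2)/p$, this says exactly that $0<a<\alpha(\Omega)$. Thus there are $\gamma>a$ and a negative psh function $\rho$ with $-\rho\le C\delta^\gamma$. For any such pair, $r:=a/\gamma$ lies in $(0,1)$ and $\delta^{-a}\le C|\rho|^{-r}$. By Lemma \ref{lm:embed},
\begin{equation}\label{eq:Lp}
\int_\Omega|K_\Omega(\cdot,w)|^p\le C\left(\int_\Omega|K_\Omega(\cdot,w)|^2|\rho|^{-r}\right)^{p/2},
\end{equation}
with $C$ independent of $w$.

(1) Given $w$, a large multiple of $\rho$ is less than $-1$ on a closed ball about $w$. So the right-hand side of (\ref{eq:Lp}) is finite by Proposition \ref{prop:key}.

(2) By (\ref{eq:decay}) we may take $\rho=\varrho$ and any $\gamma$ with $\max\{a,\alpha\}<\gamma<\alpha(\Omega)$. By (\ref{eq:Lp}) and (\ref{eq:uniform}),
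$$
\int_\Omega|K_\Omega(\cdot,w)|^p\le C\,K_\Omega(w)^{p/2}\mu(w)^{-rp/2}.
$$
Since $\mu\le1$ and $rp/2=(p-2)n/\gamma<(p-2)n/\alpha$, this proves (\ref{eq:main}).
\end{proof}

\begin{remark}
In the proof of (1), $\rho$ need not be continuous or exhaustive. So (1) remains true if these requirements are dropped from the definition of $\alpha(\Omega)$, as is done in \cite{Thuc19} and as is natural for unbounded domains.
\end{remark}

\section{Appendix: The sharp rate of $L^2$ boundary decay}

By Chebyshev's inequality, (\ref{eq:uniform}) implies
\begin{equation}\label{eq:collar}
\frac1{K_\Omega(w)}\int_{-\varrho\le\varepsilon}|K_\Omega(\cdot,w)|^2\le C\left(\frac{\varepsilon}{\mu(w)}\right)^r,\qquad\varepsilon>0,
\end{equation}
for each $0<r<1$. This is Proposition 2.3 of \cite{Chen17}. It is also the $L^2$ input for the pointwise off-diagonal estimate in that paper, whose other ingredients we do not revisit. For fixed $w$, Thuc (\cite{Thuc19}, Theorem 1.6) replaced $\varepsilon^r$ by $\varepsilon$ times logarithmic factors. With a deeper tool than Theorem \ref{th:Hormander}, one can take $r=1$.

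\begin{proposition}
Let $\rho$ be a negative psh function on a bounded pseudoconvex domain $\Omega$, and put $\Omega_t:=\{\rho<-t\}$. For $0<\varepsilon\le t$ and $w\in\Omega_t$,
$$
\frac1{K_\Omega(w)}\int_{-\rho\le\varepsilon}|K_\Omega(\cdot,w)|^2\le\frac\varepsilon t\,\log\frac{K_{\Omega_t}(w)}{K_\Omega(w)} .
$$
\end{proposition}

\begin{proof}
Berndtsson (\cite{Berndtsson}, Theorem 1.1) proved that if $D\subset\mathbb C\times\mathbb C^n$ is a pseudoconvex domain with fibres $D_\tau$, then $\log K_{D_\tau}(z)$ is psh or identically $-\infty$ on $D$. Following Lempert's idea for sublevel sets of the Green function (see \cite{BL}), we take $D=\{(\tau,z)\in\mathbb C\times\Omega:\operatorname{Re}\tau+\rho(z)<0\}$. It follows that $x\mapsto\log K_{\Omega_x}(w)$ is convex for $x<-\rho(w)$, where $\Omega_0=\Omega$. The extremal property of $K_{\Omega_\varepsilon}(w)$ gives
$$
K_\Omega(w)^2\le K_{\Omega_\varepsilon}(w)\int_{\Omega_\varepsilon}|K_\Omega(\cdot,w)|^2 .
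$$
So the quantity to be estimated is at most
\[
1-\frac{K_\Omega(w)}{K_{\Omega_\varepsilon}(w)}\le\log\frac{K_{\Omega_\varepsilon}(w)}{K_\Omega(w)}\le\frac\varepsilon t\,\log\frac{K_{\Omega_t}(w)}{K_\Omega(w)}.\qedhere
\]
\end{proof}

Now let $\alpha(\Omega)>0$, $\rho=\varrho$ and $t=c|\varrho(w)|$. Lemma \ref{lm:ball} gives $U_w\subset\Omega_t$, so $K_{\Omega_t}(w)/K_\Omega(w)\le|\Omega|/|U_w|$. This proves (\ref{eq:collar}) with $r=1$ for $\varepsilon\le t$. For $\varepsilon>t$ it holds because the left-hand side is at most $1$. The unit ball with $w=0$ shows that no larger exponent is possible.

\end{document}
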